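\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Co}{\mathbf{Co}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\jsd}{join-sem\-i\-dis\-trib\-u\-tive}
\newcommand{\Case}[1]{\smallskip\noindent\textbf{Case~#1}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\Col}{Co}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

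\title[Finite lattices of convex sets]
{Finite sublattices of lattices of convex sets in finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF$ be a totally ordered division ring. We prove that a finite
lattice embeds into the lattice of convex polytopes of some $\FF^n$ if and
only if it is \jsd. This solves a problem of Wehrung and Semenova, who
obtained such embeddings for finite lower bounded lattices. We also prove
that every finite lattice embeds into the lattice of all convex subsets of
some $\FF^n$. The sets in the range can be taken to be closed polyhedra, or,
alternatively, bounded semilinear sets. All these embeddings send zero to the
empty set. Two further problems of the same authors are answered in the
negative.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The convex subsets of a left vector space $V$ over a totally ordered
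division ring~$\FF$ form a lattice $\Co(V)$, in which the meet is the
intersection and the join is the convex hull of the union. The convex
polytopes form a sublattice $\KK(V)$. By a result of G.~Birkhoff and
M.\,K. Bennett \cite[Theorem~15]{BB}, the lattice $\KK(V)$ is \emph{\jsd}:
\[
x\vee y=x\vee z\quad\text{implies}\quad x\vee y=x\vee(y\wedge z).
\]
F.~Wehrung and M.\,V. Semenova \cite[Theorems~10.1 and~10.2]{WS} proved the
following two results.
\begin{quote}\em
Any lattice is a sublattice of some $\Co(V)$. Any finite lower bounded
lattice is a sublattice of some $\KK(\FF^n)$.
\end{quote}
Their space $V$ is built from a tree of iterated join-covers. For a finite
lattice that is not lower bounded, this tree is infinite and $V$ has
infinite dimension. They asked whether all finite \jsd\ lattices embed into
lattices of polytopes, and whether all finite lattices can be represented by
bounded semi-algebraic convex sets in finite dimension
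\cite[Problems~1 and~2]{WS}. Another embedding of finite lower bounded
lattices into $\Co(\RR^n)$ is due to K.\,V. Adaricheva \cite{Adar}.

More is known about the lattices
$\Co(V,\Omega)=\setm{X\cap\Omega}{X\in\Co(V)}$ of \emph{relatively} convex
sets. G.\,M. Bergman \cite{Berg} deduced from the theorem of P.~Pudl\'ak and
J.~T\r{u}ma \cite{PuTu} that every finite lattice embeds into
$\Co(\RR^n,\Omega)$ for a suitable union $\Omega$ of lines. By the
representation theorem of K.~Kashiwabara, M.~Nakamura, and Y.~Okamoto
\cite{KNO}, every finite convex geometry is an upper interval of some
$\Co(\RR^n,\Omega)$ with $\Omega$ finite. Hence, by K.\,V. Adaricheva,
V.\,A. Gorbunov, and V.\,I. Tumanov \cite[Theorem~1.11]{AGT}, every finite
\jsd\ lattice embeds into a lattice of that form; see also \cite{AdBo}. These
results do not give embeddings into $\Co(\RR^n)$, because the convex hulls of
two relatively convex sets may meet outside the hull of their intersection.

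In this paper we determine the finite sublattices of the lattices
$\KK(\FF^n)$ and $\Co(\FF^n)$, for variable $n$. Our first result
(Theorem~\ref{T:Polytopes}) solves Problem~1 of~\cite{WS}.
\begin{quote}\em
A finite lattice embeds into $\KK(\FF^n)$, for some $n$, iff it is \jsd.
\end{quote}
For general convex sets, no hypothesis is needed (Theorems~\ref{T:Polyhedra}
and~\ref{T:Bounded}).
\begin{quote}\em
Every finite lattice embeds into $\Co(\FF^n)$, for some $n$. One can require
that the range consist of polyhedra. One can require instead that it consist
of bounded semilinear sets.
\end{quote}
By the first result, one cannot ask for bounded polyhedra. Problem~2
of~\cite{WS} defines a semi-algebraic convex set as a finite intersection of
open or closed half-spaces. With that definition the answer is negative
(Proposition~\ref{P:Cells}). Theorem~\ref{T:Bounded} shows that it becomes
positive when convex finite unions of such sets are allowed, as in the usual
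meaning of ``semi-algebraic''. We also answer Problem~4 of~\cite{WS}, on
closed bounded convex subsets of Banach spaces, in the negative
(Proposition~\ref{P:Banach}).

We take from \cite{WS} the idea of forcing joins by linear relations indexed
by a tree of join-covers. To stay in finite dimension, we let different
branches share their vertices. This creates new linear relations, and the
difficulty is to show that they do not spoil the meets. We control them by a
finite \emph{memory} attached to each vertex, which is a variant of the
latest appearance record of automata theory, see Y.~Gurevich and
L.~Harrington \cite{GuHa}.

Memories are introduced in Section~\ref{S:Basic}. In Sections~\ref{S:Trees}
and~\ref{S:Polytopes} we treat polytopes, by decomposing linear functionals.
Section~\ref{S:Marked} contains an exchange lemma, which is applied to
arbitrary finite lattices in Sections~\ref{S:Polyhedra} and~\ref{S:Bounded}.
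The negative results are in Section~\ref{S:Negative}, and some remaining
questions in Section~\ref{S:Pbs}.

\section{Basic concepts}\label{S:Basic}

We fix a totally ordered division ring $\FF$; its center contains $\QQ$.
Until the end of Section~\ref{S:Bounded}, $L$ is a finite lattice, which we
may assume to have at least two elements. We put $L^-=L\setminus\{0\}$, and
we write $\J(L)$ for the set of join-irreducible elements of $L$. A map
$\varphi\colon L\to\Co(V)$ is \emph{zero-preserving} if
$\varphi(0)=\varnothing$. The convex hull of a set $Y$ is denoted by
$\Col(Y)$.

A \emph{cell} is a subset of $\FF^n$ defined by finitely many inequalities
$f\geq0$ or $f>0$, where the $f$ are affine functions with rational
coefficients. It is a \emph{polyhedron} if no strict inequality is needed. A
set is \emph{semilinear} if it is a finite union of cells, and \emph{bounded}
if it is contained in a polytope. By Fourier--Motzkin elimination (see
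\cite[Section~12.2]{Schr}), the image of a cell, a polyhedron, or a
polyhedral cone under a linear map with rational matrix is a set of the same
kind. This holds over $\FF$, as the elimination only forms rational
combinations of inequalities.

For a finite set $X$, we denote by $(\dot p)_{p\in X}$ the canonical basis of
$\FF^X$, and by $\FF^X_+$ the set of vectors with nonnegative coordinates.
For $h\colon X\to\QQ$ and $\alpha\in\FF^X$, we put
$h(\alpha)=\sum_p\alpha(p)h(p)$.

\begin{definition}\label{D:Rule}
A \emph{rule system} consists of a finite set $X$ of \emph{symbols} and a
finite set of \emph{rules}. Each rule $r$ has a \emph{source} $p_r\in X$ and
a nonzero \emph{target} $t_r\in\QQ^X_+$. We put $d_r=t_r-\dot p_r$. The
\emph{space} of the system is the quotient $V$ of $\FF^X$ by the span of all
the $d_r$. We write $\ol\alpha$ and $\ol p$ for the images of $\alpha$ and
$\dot p$ in $V$. A \emph{representation} of $v\in V$ is a vector
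$\alpha\in\FF^X_+$ with $\ol\alpha=v$. A function $h\colon X\to\QQ$ is
\emph{harmonic} if $h(d_r)=0$ for every rule $r$.
\end{definition}

As the $d_r$ are rational, we can identify $V$ with some $\FF^n$ in such a
way that all the $\ol p$ are rational. The harmonic functions are then
exactly the linear functionals on $V$ with rational coefficients. Since the
image of an orthant is a polyhedral cone, we get the following.

\begin{lemma}\label{L:Farkas}
Let $Y\subseteq X$. A vector $v\in V$ has a representation with support
contained in $Y$ iff $h(v)\geq0$ for every harmonic function $h$ that is
nonnegative on~$Y$.
\end{lemma}

\begin{definition}\label{D:Mem}
A \emph{memory} is a subset of $L\times L$, and $\MM$ is the set of all
memories. For $\mu\in\MM$ and $w\in L$, we define a memory $\mu w$ by
\[
(x,y)\in\mu w\quad\Longleftrightarrow\quad
w\leq x\text{ and }\bigl(w\nleq y\text{ or }(x,y)\in\mu\bigr).
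\]
Once a pair $(x,y)$ is fixed, we call $\mu$ \emph{left} if $(x,y)\in\mu$, and
\emph{right} otherwise.
\end{definition}

Thus $\mu w$ is on the same side as $\mu$ if $w\leq x\wedge y$, it is left if
$w\leq x$ and $w\nleq y$, and it is right if $w\nleq x$. Looking at the last
$w_i$ not below $x\wedge y$, we obtain:

\begin{lemma}\label{L:Mem}
Let $w=w_1\vee\dots\vee w_k$ and $\mu'=\mu w_1\cdots w_k$, where $k\geq1$.
\begin{enumerate}
\item If $w\leq x\wedge y$, then $\mu'$ is on the same side as $\mu$.
\item If $w\leq x$ and $w\nleq y$, then $\mu'$ is left.
\item If $w\leq y$ and $w\nleq x$, then $\mu'$ is right.
\end{enumerate}
\end{lemma}

\section{Harmonic functions on truncated trees}\label{S:Trees}

Put $N=|L|$. A \emph{cover} of $a\in\J(L)$ is a pair $\pi=(b,b')\in L^2$ such
that $a\leq b\vee b'$, $a\nleq b$, and $a\nleq b'$. We put
\[
w(\pi)=b\vee b',\qquad
I(\pi)=\setm{j\in\J(L)}{j\leq b\text{ or }j\leq b'}.
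\]
Then $\bigvee I(\pi)=w(\pi)$ and $a\notin I(\pi)$. Let $T_a$ be the set of
all sequences
\begin{equation}\label{Eq:Node}
p=\langle a_0,\pi_1,a_1,\dots,\pi_k,a_k\rangle,\qquad 0\leq k\leq N,
\end{equation}
where $a_0=a$, $\pi_i$ is a cover of $a_{i-1}$, and $a_i\in I(\pi_i)$. We
call $k$ the \emph{height} and $e(p)=a_k$ the \emph{type} of the node $p$.
The \emph{root} is $o=\langle a\rangle$, and the nodes of height $N$ are the
\emph{links}. For $x\in L$, an \emph{$x$-node} is a node of type at most $x$.

If $p$ is not a link and $\pi$ is a cover of $e(p)$, the nodes
$\langle p,\pi,j\rangle$ with $j\in I(\pi)$ form a \emph{block at $p$}.
Every node other than the root lies in exactly one block. A function
$f\colon T_a\to\QQ$ is \emph{harmonic} (resp., \emph{superharmonic}) if
$f(p)$ is equal to (resp., at least) the average of $f$ on each block at $p$,
for all $p$.

The next lemma is the only step of the construction that uses
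join-semidistributivity.

\begin{lemma}\label{L:Delta}
Let $L$ be \jsd, let $a\in\J(L)$, and let $y\in L$ with $a\nleq y$. Then
there is a harmonic function $\delta_y\geq0$ on $T_a$ such that
$\delta_y(o)=1$ and $\delta_y$ vanishes at all $y$-nodes and all links.
\end{lemma}

\begin{proof}
Choose a chain $y=y_0\prec y_1\prec\dots\prec y_l=1$; so $l<N$. The
\emph{rank} of $t\in L$ is the least $i$ with $t\leq y_i$. For $i\geq1$, the
elements of rank $i$ are those $t$ with $y_{i-1}\vee t=y_i$. By
join-semidistributivity there is a least one, $j_i$. It is join-irreducible,
as all smaller elements lie below $y_{i-1}$.

We define $\delta_y$ by induction on the height, in such a way that it
vanishes at $y$-nodes. Put $\delta_y(o)=1$. If $\delta_y(p)=0$, put
$\delta_y=0$ on all blocks at $p$. Suppose that $\delta_y(p)>0$, and consider
the block given by a cover $\pi=(b,b')$ of $e(p)$. The rank $i$ of $w(\pi)$
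is at least the rank of $e(p)$, so $i\geq1$. One of $b$, $b'$ has rank $i$,
whence $j_i\in I(\pi)$. Give $\langle p,\pi,j_i\rangle$ the value
$|I(\pi)|\,\delta_y(p)$, and the rest of the block the value $0$.

The function $\delta_y$ is harmonic. In the step above, if $e(p)=j_{i'}$,
then $i'\leq i$, and $i'\neq i$ because $e(p)\notin I(\pi)$. Hence, if
$\delta_y$ is positive at a node of height $k\geq1$, the type of that node
has rank at least $k$. As $l<N$, the node is not a link.
\end{proof}

Now fix $x,y\in L$ and $\mu\in\MM$, and put $z=x\wedge y$. For $p$ as
in~\eqref{Eq:Node}, put
\[
\mu(p)=\mu w(\pi_1)\cdots w(\pi_k),\qquad
\theta(p)=\begin{cases}0&\text{if }\mu(p)e(p)\text{ is left},\\
1&\text{otherwise.}\end{cases}
\]
Thus, at a $z$-node, $\theta(p)$ records the side of $\mu(p)$. Furthermore,
\begin{equation}\label{Eq:Theta}
\theta(p)=0\ \text{ if }e(p)\leq x\text{ and }e(p)\nleq y,\qquad
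\theta(p)=1\ \text{ if }e(p)\nleq x.
\end{equation}

\begin{lemma}\label{L:Split}
Let $\tau$ be a superharmonic function on $T_a$ that is nonnegative at the
$z$-nodes. Then $\tau=\tau'+\tau''$, for superharmonic functions $\tau'$ and
$\tau''$ such that
\begin{enumerate}
\item $\tau'\geq0$ at the $x$-nodes and $\tau''\geq0$ at the $y$-nodes;
\item $\tau'(p)=\theta(p)\tau(p)$ if $p$ is the root or a $z$-node.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $\tau'$, and with it $\tau''=\tau-\tau'$, by induction on the
height. Call $\theta(q)\tau(q)$ the \emph{default value} of $\tau'(q)$. It
satisfies (1) at $q$, by \eqref{Eq:Theta}. Condition~(1) is preserved if we
raise $\tau'$ at a node that is not a $y$-node, or lower it at a node that is
not an $x$-node. Neither change affects a $z$-node.

The root gets its default value. Suppose that $\tau'(p)$ is defined, and let
$Q$ be the block at $p$ given by a cover $\pi$. Put $w=w(\pi)$, and start
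with the default values on $Q$. Observe that if the average of one of
$\tau'$, $\tau''$ on $Q$ equals its value at $p$, then both functions satisfy
the required inequality for $Q$, since $\tau$ does.

\Case{1.} $w\leq z$. Then $p$ and the members of $Q$ are $z$-nodes with the
same value of~$\theta$. No change is needed.

\Case{2.} $w\leq x$ and $w\nleq y$. The members of $Q$ are $x$-nodes with
left memory, so the default value of $\tau'$ is $0$ on $Q$. As $p$ is an
$x$-node, $\tau'(p)\geq0$. Some $q\in Q$ is not a $y$-node; raise $\tau'(q)$
to $|Q|\,\tau'(p)$.

\Case{3.} $w\leq y$ and $w\nleq x$. The members of $Q$ are $y$-nodes with
right memory, so the default value of $\tau''$ is $0$ on $Q$, while
$\tau''(p)\geq0$. Some $q\in Q$ is not an $x$-node; raise $\tau''(q)$ to
$|Q|\,\tau''(p)$.

\Case{4.} $w\nleq x$ and $w\nleq y$. Then $Q$ contains a node that is not a
$y$-node and a node that is not an $x$-node. By raising $\tau'$ at the former
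or lowering it at the latter, we make the average of $\tau'$ on $Q$ equal to
$\tau'(p)$.
\end{proof}

\begin{lemma}\label{L:Sandwich}
Let $\tau'$, $\tau''$ be superharmonic and let $h$ be harmonic on $T_a$, with
$\tau'+\tau''\leq h$. If $t\in\QQ$ and $\tau'(o)\leq t\leq h(o)-\tau''(o)$,
then there is a harmonic function $g$ with $g(o)=t$ and
$\tau'\leq g\leq h-\tau''$.
\end{lemma}

\begin{proof}
Suppose that $g(p)$ is defined and lies between the two bounds, and let $Q$
be a block at $p$. The average of $\tau'$ on $Q$ is at most $g(p)$, and the
average of $h-\tau''$ on $Q$ is at least $g(p)$. Define $g$ on $Q$ as a convex
combination of these two functions whose average is $g(p)$.
\end{proof}

\section{Embedding lattices into lattices of polytopes}\label{S:Polytopes}

In this section we glue finitely many copies of the trees $T_a$ together.

A \emph{class} is a pair $\lambda=(a,\mu)\in\J(L)\times\MM$. Its tree is
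$T_\lambda=T_a$, with the memories $\mu(p)$ computed from $\mu$ as above. Let
$\Xi$ consist of all classes $\lambda$ and all pairs $(\lambda,\ell)$, where
$\ell$ is a link of $T_\lambda$. Each $\xi\in\Xi$ has a class $[\xi]$,
defined by
\[
[\lambda]=\lambda,\qquad[(\lambda,\ell)]=(e(\ell),\mu(\ell)).
\]
For each $\xi\in\Xi$, take a copy $T^\xi$ of $T_{[\xi]}$. Let $X$ be obtained
from the disjoint union of these copies by the following identifications:
\begin{equation}\label{Eq:Glue}
\text{the link }\ell\text{ of }T^\xi\text{ is identified with the root of }
T^{([\xi],\ell)}.
\end{equation}
So all copies of a given class share all their links. Identified nodes have
the same type, and each element of $X$ comes from a node that is not a link.

Every block $Q$ at a node $p$ of a copy gives a rule, with source $p$ and
target $|Q|^{-1}\sum_{q\in Q}\dot q$. A function $h$ on $X$ is harmonic for
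this rule system iff each of the induced functions $h^\xi$ on $T^\xi$ is
harmonic.

\begin{proposition}\label{P:Decomp}
Let $L$ be \jsd, let $x,y\in L$, and let $h$ be a harmonic function on $X$
that is nonnegative at the $(x\wedge y)$-nodes. Then there is a harmonic
function $g$ on $X$ such that $g\geq0$ at the $x$-nodes and $h-g\geq0$ at the
$y$-nodes.
\end{proposition}

\begin{proof}
Put $z=x\wedge y$. For a class $\lambda$, define a function on $T_\lambda$ by
\[
\tau_\lambda=\min\setm{h^\xi}{[\xi]=\lambda}.
\]
It is superharmonic, and nonnegative at the $z$-nodes. By~\eqref{Eq:Glue}, it
agrees on the links with every $h^\xi$ of class $\lambda$. Write
$\tau_\lambda=\tau'_\lambda+\tau''_\lambda$ as in Lemma~\ref{L:Split}.

Let $[\xi]=\lambda=(a,\mu)$, and let $\theta$ be the value of $\theta(o)$ in
$T_\lambda$. The number $t=\theta h^\xi(o)$ satisfies
\[
t\geq\theta\tau_\lambda(o)=\tau'_\lambda(o),\qquad
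h^\xi(o)-t\geq(1-\theta)\tau_\lambda(o)=\tau''_\lambda(o).
\]
Lemma~\ref{L:Sandwich} gives a harmonic function $g^\xi$ on $T^\xi$ with
$g^\xi(o)=t$ and $\tau'_\lambda\leq g^\xi\leq h^\xi-\tau''_\lambda$. Hence
\begin{equation}\label{Eq:gxi}
g^\xi\geq0\text{ at $x$-nodes},\quad g^\xi\leq h^\xi\text{ at $y$-nodes},
\quad g^\xi=\tau'_\lambda\text{ at links}.
\end{equation}

If $\xi=(\nu,\ell)$, we must still change the value at the root into
$\tau'_\nu(\ell)$. We have $e(\ell)=a$ and $\tau_\nu(\ell)=h^\xi(o)$.
Moreover, the value of $\theta(\ell)$ in $T_\nu$ is $\theta$, by the
definition of~$[\xi]$. So the required change is
\[
c=\tau'_\nu(\ell)-\theta(\ell)\tau_\nu(\ell).
\]
By Lemma~\ref{L:Split} and \eqref{Eq:Theta}, we have $c=0$ if $a\leq z$; we
have $c=\tau'_\nu(\ell)\geq0$ if $a\leq x$ and $a\nleq y$; and we have
$c=-\tau''_\nu(\ell)\leq0$ if $a\leq y$ and $a\nleq x$. Therefore, $c>0$
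implies $a\nleq y$, and $c<0$ implies $a\nleq x$. Using Lemma~\ref{L:Delta},
replace $g^\xi$ by $g^\xi+c\delta_y$ in the first case, and by
$g^\xi+c\delta_x$ in the second. The new function is harmonic, it still
satisfies~\eqref{Eq:gxi}, and its value at the root is $\tau'_\nu(\ell)$.

The functions $g^\xi$ are now compatible with \eqref{Eq:Glue}, so they define
the desired~$g$.
\end{proof}

\begin{theorem}\label{T:Polytopes}
A finite lattice embeds into $\KK(\FF^n)$, for some $n$, iff it is \jsd. In
that case, there is a zero-preserving embedding by polytopes with rational
vertices.
\end{theorem}

\begin{proof}
Necessity is the theorem of Birkhoff and Bennett. Let $L$ be \jsd. In the
space of the rule system above, put
\[
\varphi(x)=\Col\setm{\ol p}{p\in X\text{ and }e(p)\leq x},
\qquad\text{for }x\in L.
\]
The map $\varphi$ is isotone and zero-preserving. Let $x,y\in L$.

Suppose that $e(p)\leq x\vee y$, while $e(p)\nleq x$ and $e(p)\nleq y$. Then
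$(x,y)$ is a cover of $e(p)$. As $p$ comes from a node that is not a link,
$\ol p$ is the barycenter of a block consisting of $x$-nodes and $y$-nodes.
Hence $\varphi$ preserves joins.

Let $v\in\varphi(x)\cap\varphi(y)$. For $h$ and $g$ as in
Proposition~\ref{P:Decomp}, we have $h(v)=g(v)+(h-g)(v)\geq0$. By
Lemma~\ref{L:Farkas}, $v$ has a representation supported by
$(x\wedge y)$-nodes. Its coefficients add up to $1$, because the constant
function $1$ is harmonic. Hence $v\in\varphi(x\wedge y)$, and $\varphi$
preserves meets.

Finally, let $x\nleq y$. Choose $a\in\J(L)$ with $a\leq x$ and $a\nleq y$,
and a class $\lambda=(a,\mu)$. The root $o$ of the copy $T^\lambda$ is not
identified with any link. So the function $\delta_y$ on $T^\lambda$ extends
by zero to a harmonic function on $X$. This function vanishes on $\varphi(y)$
and takes the value $1$ at $\ol o\in\varphi(x)$. Hence $\varphi$ is
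one-to-one.
\end{proof}

\begin{corollary}\label{C:Relative}
Every finite \jsd\ lattice has a zero-preserving embedding into
$\Co(\QQ^n,\Omega)$, for some $n$ and some finite $\Omega\subseteq\ZZ^n$.
\end{corollary}

\begin{proof}
We argue as in \cite[Proposition~11.1]{WS}. Rescale so that
$\Omega=\setm{\ol p}{p\in X}$ lies in $\ZZ^n$, and put
$\psi(x)=\varphi(x)\cap\Omega$. Then $\psi$ preserves meets. Since
$\varphi(x)=\Col(\psi(x))$, it is one-to-one and it preserves joins.
\end{proof}

\section{Marked systems; the exchange lemma}\label{S:Marked}

From now on, $L$ need not be \jsd. Let $L^\circ=L\cup\{\OO\}$, where $\OO$ is
a new least element.

\begin{definition}\label{D:Marked}
A \emph{marked system} is a rule system with the following additional
structure.
\begin{enumerate}
\item Each rule $r$ has a \emph{level} $w_r\in L^-$ and a \emph{marker}
$u_{r,m}\in X$ for each $m\in L^\circ$ with $w_r\nleq m$. The markers are
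pairwise distinct. The other symbols are called \emph{states}, and each state
$s$ has a \emph{type} $e(s)\in L^-$.
\item The source of $r$ is a state. The support of $t_r$ consists of all the
markers of $r$ and of some states. These states, and $p_r$, have type at most
$w_r$.
\item Each symbol $p$ has a memory $\mu(p)$. For every $q\in\supp t_r$, there
are $k\geq1$ and $w_1,\dots,w_k\in L$ with join $w_r$ such that
$\mu(q)=\mu(p_r)w_1\cdots w_k$.
\end{enumerate}
A vector $\alpha\in\FF^X_+$ is \emph{$x$-admissible}, for $x\in L$, if its
support contains no marker of the form $u_{r,x}$ and no state $s$ with
$e(s)\nleq x$.
\end{definition}

We fix a marked system and $x,y\in L$, and we put $z=x\wedge y$. A symbol is
called left or right according to its memory.

\begin{lemma}[The exchange lemma]\label{L:Exchange}
Let $\alpha$ be an $x$-admissible and $\alpha'$ a $y$-admissible
representation of the same vector $v$. Then $v$ has a representation $\gamma$
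such that
\begin{enumerate}
\item every state in $\supp\gamma$ has type at most $z$;
\item $\gamma(u)=\alpha'(u)$ for each left marker $u$, and
$\gamma(u)=\alpha(u)$ for each right marker $u$;
\item $\gamma(u)=\min\{\alpha(u),\alpha'(u)\}$ for each marker $u$ of a rule
$r$ with $w_r\nleq z$.
\end{enumerate}
Furthermore, if $\alpha=\dot s$ for a state $s$, then $e(s)\leq y$.
\end{lemma}

\begin{proof}
Write $\alpha-\alpha'=\sum_rc_rd_r$. At each marker of $r$, the difference
$\alpha-\alpha'$ has the sign of $c_r$. If $c_r>0$, then all markers of $r$
lie in $\supp\alpha$, so $r$ has no marker $u_{r,x}$. Arguing likewise for
$\alpha'$, we get
\begin{equation}\label{Eq:Sign}
c_r>0\ \Longrightarrow\ w_r\leq x,\qquad
c_r<0\ \Longrightarrow\ w_r\leq y.
\end{equation}
Hence, by Lemma~\ref{L:Mem}, if $c_r\neq0$, then all symbols in $\supp t_r$
are on the same side. Let $R_1$ and $R_2$ be the sets of rules with
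$c_r\neq0$ for which this side is left and right, respectively. By the same
lemma, $w_r\leq x$ for $r\in R_1$, and $w_r\leq y$ for $r\in R_2$. Put
\[
\gamma=\alpha-\sum_{r\in R_1}c_rd_r=\alpha'+\sum_{r\in R_2}c_rd_r.
\]
The first expression shows that the states in $\supp\gamma$ have type at most
$x$, and the second that they have type at most $y$. This gives (1).

For a right symbol $p$, the first expression gives
\[
\gamma(p)=\alpha(p)+\sum\setm{c_r}{r\in R_1,\ p_r=p}.
\]
A rule in this sum has a right source and a left target, so $w_r\nleq z$.
Hence $w_r\nleq y$, and $c_r>0$ by \eqref{Eq:Sign}. Similarly, for a left
symbol $p$,
\[
\gamma(p)=\alpha'(p)-\sum\setm{c_r}{r\in R_2,\ p_r=p},
\]
and every rule in this sum has $w_r\nleq x$, so $c_r<0$. Therefore
$\gamma\geq0$. As markers are not sources, (2) follows too.

Let $w_r\nleq z$. If $c_r>0$, then the markers of $r$ are left; if $c_r<0$,
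they are right; if $c_r=0$, then $\alpha$ and $\alpha'$ agree on them. So (3)
follows from (2).

Finally, let $\alpha=\dot s$. Every rule has a marker, namely $u_{r,\OO}$, so
$c_r\leq0$ for all $r$. By \eqref{Eq:Sign}, all states occurring in
$\dot s=\alpha'+\sum_rc_rd_r$ have type at most $y$.
\end{proof}

\section{Embedding lattices by polyhedra}\label{S:Polyhedra}

\begin{theorem}\label{T:Polyhedra}
Every finite lattice has a zero-preserving embedding into $\Co(\FF^n)$, for
some $n$, whose range consists of polyhedra.
\end{theorem}

\begin{proof}
For $m\in L^\circ$ and $a\in L$, put $\rho_m(a)=1$ if $a\nleq m$, and
$\rho_m(a)=0$ otherwise. We define a marked system. Its states are the pairs
$s=(a,\mu)\in L^-\times\MM$, of type $a$ and memory $\mu$. For each such $s$
and all $b,b'\in L^-$ with $a\leq b\vee b'$, there is a rule $r=(s,b,b')$ of
level $w=b\vee b'$, with source $s$ and target
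\[
t_r=2\dot q+2\dot q'+\sum_{m\in L^\circ,\ w\nleq m}
\bigl(2\rho_m(b)+2\rho_m(b')-\rho_m(a)\bigr)\,\dot u_{r,m},
\]
where $q=(b,\mu w)$ and $q'=(b',\mu w)$. The markers of $r$ have memory
$\mu w$. Their coefficients are positive, because $w\nleq m$ implies
$b\nleq m$ or $b'\nleq m$.

For $m\in L^\circ$, define $\sigma_m$ by $\sigma_m(s)=\rho_m(e(s))$ on
states, $\sigma_m(u_{r,m})=-1$, and $\sigma_m=0$ on all other markers. Each
$\sigma_m$ is harmonic, by the choice of the coefficients. (If $w\leq m$,
then $\sigma_m$ vanishes on all symbols occurring in the rule.) Let
$\varphi(x)$ be the set of all $\ol\alpha$, where $\alpha\in\FF^X_+$, the
states in $\supp\alpha$ have type at most $x$, and
\begin{equation}\label{Eq:Budget}
\sigma_\OO(\alpha)=1,\qquad\sigma_m(\alpha)\geq0\ \text{ for all }m\in L.
\end{equation}
Then $\varphi(x)$ is a polyhedron, $\varphi$ is isotone, and
$\varphi(0)=\varnothing$. Any such $\alpha$ is $x$-admissible, because
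$0\leq\sigma_x(\alpha)=-\sum_r\alpha(u_{r,x})$.

The conditions \eqref{Eq:Budget} depend only on $\ol\alpha$. Hence $\varphi$
preserves meets, by Lemma~\ref{L:Exchange}(1). If $s$ is a state of type $x$,
then $\ol s\in\varphi(x)$, and $\ol s\in\varphi(y)$ implies $x\leq y$ by the
last part of that lemma. So $\varphi$ is one-to-one.

It remains to prove that $\varphi(x\vee y)\subseteq\varphi(x)\vee\varphi(y)$,
for $x,y\in L^-$. Let $v=\ol\alpha$, with $\alpha$ as in the definition of
$\varphi(x\vee y)$. Replace each state $s$ in $\alpha$ by the target of the
rule $(s,x,y)$. We obtain a representation $\beta_1+\beta_2+\eta$ of $v$,
where $\beta_1$ and $\beta_2$ are supported by states of types $x$ and $y$,
respectively, and have the same sum of coefficients, while $\eta$ is
supported by markers. For $m\in L^\circ$, put
\[
\lambda_m=\frac{\rho_m(x)}{\rho_m(x)+\rho_m(y)},
\]
with $\lambda_m=\frac12$ if the denominator is zero. Then
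$\sigma_m(\beta_1)=\lambda_m\sigma_m(\beta_1+\beta_2)$. Put
$\eta_1(u_{r,m})=\lambda_m\eta(u_{r,m})$ and $\eta_2=\eta-\eta_1$. We get
\[
\sigma_m(\beta_1+\eta_1)=\lambda_m\sigma_m(v),\qquad
\sigma_m(\beta_2+\eta_2)=(1-\lambda_m)\sigma_m(v).
\]
Since $\lambda_\OO=\frac12$, the vectors $2(\beta_1+\eta_1)$ and
$2(\beta_2+\eta_2)$ represent a point of $\varphi(x)$ and a point of
$\varphi(y)$. Their midpoint is $v$.
\end{proof}

\section{Embedding lattices by bounded convex sets}\label{S:Bounded}

To get bounded sets, every target must be a convex combination of symbols.
The inequalities \eqref{Eq:Budget} are then replaced by a condition on
supports: a marker may only be used together with a state that carries its
color.

A \emph{color} is a pair $(m,\kappa)\in L^\circ\times\MM$. A \emph{state} is
a triple $s=(a,\mu,\omega_s)$, where $a\in L^-$ is its type, $\mu\in\MM$ is
its memory, and $\omega_s$ is a map from the set of colors to~$L$ such that
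$\omega_s(m,\kappa)=0$ implies $a\nleq m$. We say that $s$ \emph{carries} the
color $g$ if $\omega_s(g)=0$. For $w\geq a$ and $0<b\leq w$, we define the
state $s[w,b]=(b,\mu w,\omega')$ by
\begin{equation}\label{Eq:Step}
\omega'(m,\kappa)=\begin{cases}
0&\text{if }b\nleq m,\text{ and }\omega_s(m,\kappa)=0\text{ or }
\kappa=\mu w,\\
\omega_s(m,\kappa)\vee w&\text{otherwise.}
\end{cases}
\end{equation}
The passage from $s$ to $s[w,b]$ is a \emph{step of level $w$}.

The \emph{rules} are the triples $r=(s,w,s')$ such that $s'$ is reached from
$s$ by a nonempty sequence of steps whose levels have join $w$. The rule $r$
has level $w$, source $s$, and target
\[
t_r=\tfrac12\dot s'+\tfrac12U_r,
\]
where $U_r$ is the average of the vectors $\dot u_{r,m}$, for $m\in L^\circ$
with $w\nleq m$. The marker $u_{r,m}$ has memory $\mu(s)w$ and color
$(m,\mu(s)w)$. This is a marked system, and the constant function $1$ is
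harmonic. By \eqref{Eq:Step},
\begin{equation}\label{Eq:Carry}
s[w,w]\text{ carries the colors of all markers of all rules }(s,w,s').
\end{equation}

\begin{definition}
A vector $\alpha\in\FF^X_+$ is \emph{$x$-good} if its coefficients add up to
$1$, the states in $\supp\alpha$ have type at most $x$, and the color of each
marker in $\supp\alpha$ is carried by some state in $\supp\alpha$.
\end{definition}

A color $(x,\kappa)$ is never carried by a state of type at most $x$. Hence
every $x$-good vector is $x$-admissible.

\begin{lemma}\label{L:Safe}
Let $x,y\in L$, put $z=x\wedge y$, and let $g=(m,\kappa)$ be a color. Put
$x^*=x$ if $\kappa$ is right, and $x^*=y$ if $\kappa$ is left. Let $Z$ be a
set of states, closed under steps of level at most $z$, no member of which
carries $g$. Put
\[
B=\setm{s}{\mu(s)\text{ and }\kappa\text{ are on opposite sides, and }
\omega_s(g)\nleq z}.
\]
Then no member of $B$ carries $g$, and for every rule $(s,w,s')$,
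\begin{enumerate}
\item if $w\leq x^*$ and $s\in Z\cup B$, then $s'\in Z\cup B$;
\item if $w\leq z$ and $s'\in B$, then $s\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear. For the others, it suffices to consider a
single step $s'=s[w,b]$.

(1) If $s\in Z$ and $w\leq z$, then $s'\in Z$. Otherwise, $s\in B$ or
$w\nleq z$. In both cases, $\mu(s)w$ and $\kappa$ are on opposite sides, by
Lemma~\ref{L:Mem}. So $\kappa\neq\mu(s)w$. As $s$ does not carry $g$, we get
$\omega_{s'}(g)=\omega_s(g)\vee w\nleq z$. Thus $s'\in B$.

(2) The memories of $s$ and $s'$ are on the same side. Since
$\omega_{s'}(g)\neq0$, we have $\omega_{s'}(g)=\omega_s(g)\vee w$, whence
$\omega_s(g)\nleq z$.
\end{proof}

\begin{proposition}\label{P:Good}
If a vector $v$ has an $x$-good representation and a $y$-good representation,
then it has an $(x\wedge y)$-good representation.
\end{proposition}

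\begin{proof}
Denote the given representations by $\alpha$ and $\alpha'$, put
$z=x\wedge y$, and let $\gamma$ be given by Lemma~\ref{L:Exchange}. Let
$\mathcal B$ be the set of representations $\beta$ of $v$ such that
\begin{itemize}
\item the states in $\supp\beta$ have type at most $z$;
\item each marker in $\supp\beta\setminus\supp\gamma$ belongs to a rule of
level at most $z$, and its color is carried by a state in $\supp\beta$.
\end{itemize}
The set $\mathcal B$ contains $\gamma$ and is closed under midpoints. So it
has a member $\beta$ whose support contains the supports of all members. We
shall prove that $\beta$ is $z$-good.

Let $Z$ be the set of states in $\supp\beta$. Call a rule \emph{full} if all
its markers lie in $\supp\beta$. If $w_r\nleq z$, then the markers of $r$ in
$\supp\beta$ lie in $\supp\gamma$, hence in $\supp\alpha\cap\supp\alpha'$, by
Lemma~\ref{L:Exchange}(3). Therefore,
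\begin{equation}\label{Eq:Missing}
u_{r,x}\notin\supp\beta\ \text{ if }w_r\nleq x,\qquad
u_{r,y}\notin\supp\beta\ \text{ if }w_r\nleq y.
\end{equation}
In particular, every full rule has level at most $z$.

\begin{claim}
Let $r=(s,w,s')$ be a rule.
\begin{enumerate}
\item[(a)] If $w\leq z$ and $s\in Z$, then $s'\in Z$.
\item[(b)] If $r$ is full and $s'\in Z$, then $s\in Z$.
\item[(c)] If $r$ is full and $s'$ is the source of a full rule, then
$s\in Z$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
In each case we give a combination $d$ of the vectors $d_{r'}$ such that, for
small $\varepsilon>0$, the vector $\beta+\varepsilon d$ belongs to
$\mathcal B$ and has the required state in its support.

For (a), take $d=d_r+d_{r_1}$, where $r_1=(s,w,s[w,w])$. The colors of the
new markers are carried by $s[w,w]$, by \eqref{Eq:Carry}.

For (b), take $d=-d_r$. No new marker appears.

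For (c), let $r_1=(s',w',s'')$ be full, and put $w''=w\vee w'\leq z$. Then
$r_2=(s,w'',s'')$ and $r_3=(s,w'',s[w'',w''])$ are rules. Take
\[
d=-d_r-\tfrac12d_{r_1}+\tfrac12d_{r_2}+\tfrac14d_{r_3}
=\tfrac14\dot s+\tfrac14t_{r_3}+\tfrac14U_{r_2}
-\tfrac12U_r-\tfrac14U_{r_1}.
\]
The negative terms are supported in $\supp\beta$. The colors of the markers
of $r_2$ and $r_3$ are carried by $s[w'',w'']$, by \eqref{Eq:Carry}.
\end{proof}

The coefficients of $\beta$ add up to $1$. Suppose that $\beta$ is not
$z$-good. Then some marker $u\in\supp\beta$ has a color $g=(m,\kappa)$ that
no state of $Z$ carries. Necessarily $u\in\supp\gamma$. The memory of $u$ is
$\kappa$. Put $(x^*,\alpha^*)=(x,\alpha)$ if $\kappa$ is right, and
$(x^*,\alpha^*)=(y,\alpha')$ if $\kappa$ is left. By
Lemma~\ref{L:Exchange}(2), $u\in\supp\alpha^*$. As $\alpha^*$ is $x^*$-good,
some state $s^*\in\supp\alpha^*$ carries $g$.

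By (a), Lemma~\ref{L:Safe} applies to $Z$. Put $Y=Z\cup B$; so
$s^*\notin Y$. Define $h$ on states by
\[
h(s)=\begin{cases}
0&\text{if }s\in Y,\\
1&\text{if }s\notin Y\text{ and }s\text{ is the source of a full rule},\\
2&\text{otherwise.}
\end{cases}
\]
For a rule $r=(s,w,s')$, put $k_r=2h(s)-h(s')$. If $w\leq x^*$, then
$k_r\geq0$, by Lemma~\ref{L:Safe}(1). If $r$ is full, then $s\in Y$ iff
$s'\in Y$, by Lemma~\ref{L:Safe} and (b); and if both lie outside $Y$, then
$h(s)=1$ and $h(s')=2$, by (c). So $k_r=0$ for every full rule.

We extend $h$ to the markers in such a way that $h(U_r)=k_r$ for all $r$,
which makes $h$ harmonic. If $r$ is full, put $h=0$ on its markers.
Otherwise, choose a marker of $r$ outside $\supp\beta$, taking $u_{r,x^*}$ if
$w_r\nleq x^*$; this is possible by \eqref{Eq:Missing}. Put $h=0$ on the
other markers of $r$, and give the chosen one the value for which
$h(U_r)=k_r$.

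Now $h$ vanishes on $\supp\beta$. It can be negative only at markers of the
form $u_{r,x^*}$, which do not lie in $\supp\alpha^*$, and $h(s^*)>0$.
Therefore $0=h(\beta)=h(\alpha^*)>0$, a contradiction.
\end{proof}

\begin{theorem}\label{T:Bounded}
Every finite lattice has a zero-preserving embedding into $\Co(\FF^n)$, for
some $n$, whose range consists of bounded semilinear sets.
\end{theorem}

\begin{proof}
Let $\varphi(x)$ be the set of vectors that have an $x$-good representation.
The $x$-good vectors form a convex set, which is a union of open faces of the
standard simplex of $\FF^X$. Hence $\varphi(x)$ is convex, bounded, and
semilinear. The map $\varphi$ is isotone and zero-preserving. It preserves
meets by Proposition~\ref{P:Good}. It is one-to-one by the last part of
Lemma~\ref{L:Exchange}, as there are states of every type in $L^-$.

Let $x$ and $y$ be incomparable, put $w=x\vee y$, and let $\alpha$ be
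$w$-good. Replace each state $s$ in $\alpha$ by the average of the targets of
the rules $(s,w,s[w,x])$ and $(s,w,s[w,y])$. We obtain a representation
$\beta$ of $\ol\alpha$ whose states have type $x$ or $y$. Each marker in
$\supp\beta$ has a color $(m,\kappa)$ such that, for some state
$s\in\supp\alpha$, either $s$ carries it, or $\kappa=\mu(s)w$ and $w\nleq m$.
In both cases $w\nleq m$, so $x\nleq m$ or $y\nleq m$. By \eqref{Eq:Step},
the color is carried by $s[w,x]$ or by $s[w,y]$.

Write $\beta=\beta_1+\beta_2$, by putting the states of type $x$ into
$\beta_1$, those of type $y$ into $\beta_2$, and each marker together with a
state that carries its color. Then $\beta_1$ and $\beta_2$ are positive
multiples of an $x$-good and a $y$-good vector. Hence
$\ol\alpha\in\varphi(x)\vee\varphi(y)$, and $\varphi$ preserves joins.
\end{proof}

\section{Bounded cells and closed bounded sets}\label{S:Negative}

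Problem~2 of \cite{WS} asks whether every finite lattice embeds into the
lattice $\ol\KK(\QQ^n)$ of bounded cells of $\QQ^n$, for some $n$. Since the
convex hull of two cells need not be a cell, the question can be read in two
ways. The answer is negative for both, so the unions of cells in
Theorem~\ref{T:Bounded} cannot be avoided.

\begin{proposition}\label{P:Cells}
Let $L$ be obtained from the diamond $M_3$ by adding a new zero. Then $L$
does not embed into $\ol\KK(\QQ^n)$, and no embedding of $L$ into
$\Co(\QQ^n)$ has a range consisting of bounded cells.
\end{proposition}

\begin{proof}
Either kind of embedding gives nonempty bounded cells
$Z\subsetneq A_1,A_2,A_3\subseteq W$ such that, for $i\neq j$, we have
$A_i\cap A_j=Z$ and $W$ is the least bounded cell containing $A_i\cup A_j$.

For a nonempty bounded cell $A$, let $\ol A$ be defined by making its strict
inequalities weak. If $p\in A$ and $v\in\ol A$, then
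$(1-\lambda)p+\lambda v\in A$ for $0\leq\lambda<1$. So $\ol A$ is the closure
of $A$, and it is a polytope. Taking $p\in Z$, we see that
$\ol{A_i}\cap\ol{A_j}=\ol Z$. The polytope $\ol{A_i}\vee\ol{A_j}$ is a bounded
cell, so it contains $W$, and thus it equals $\ol W$. By the
join-semidistributivity of $\KK(\QQ^n)$, we get
$\ol W=\ol{A_1}\vee\ol Z=\ol{A_1}$. Likewise, $\ol W=\ol{A_2}$.

Hence there are nonempty finite families $(f_k)$ and $(g_l)$ of affine
functions, nonnegative on $\ol W$, such that $A_1$ and $A_2$ are defined in
$\ol W$ by the inequalities $f_k>0$ and $g_l>0$, respectively. Then
$A_1\cup A_2$ is defined in $\ol W$ by the inequalities $f_k+g_l>0$. So it is
a cell, whence $W=A_1\cup A_2$. Therefore $A_3=A_3\cap W=Z$, a contradiction.
\end{proof}

Problem~4 of \cite{WS} asks whether every lattice embeds into the lattice of
closed bounded convex subsets of a real Banach space; the join there is the
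closed convex hull. We use the theorem of E.~Bishop and R.\,R. Phelps
\cite{BiPh}: if $K$ is a nonempty closed bounded convex subset of a real
Banach space, then the continuous functionals that attain their supremum on
$K$ are norm dense in the dual space.

\begin{proposition}\label{P:Banach}
The lattice of closed bounded convex subsets of a real Banach space is \jsd.
\end{proposition}

\begin{proof}
Suppose that $K=A\vee B=A\vee C$ properly contains $K'=A\vee(B\cap C)$. Then
$A$, $B$, and $C$ are nonempty. By the Hahn--Banach theorem, there is a
continuous functional $f$ with $\sup_Kf>\sup_{K'}f$. This is an open
condition on $f$, as $K$ is bounded. So we may assume that $f$ attains its
supremum on $K$ at a point $v$. Write
$v=\lim_i\bigl(\lambda_ia_i+(1-\lambda_i)b_i\bigr)$, with $a_i\in A$,
$b_i\in B$, and $0\leq\lambda_i\leq1$. Since $\sup_Af<f(v)$ and
$f(b_i)\leq f(v)$, we get $\lambda_i\to0$. Hence $b_i\to v$, and $v\in B$.
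Similarly, $v\in C$. Thus $v\in K'$, a contradiction.
\end{proof}

Together with Theorem~\ref{T:Polytopes}, this gives the following.

\begin{corollary}
A finite lattice embeds into the lattice of closed bounded convex subsets of
some real Banach space iff it embeds into $\KK(\RR^n)$ for some $n$, iff it
is \jsd.
\end{corollary}

\section{Open problems}\label{S:Pbs}

A finite set $\Omega\subseteq V$ is \emph{plenary} if the map
$Y\mapsto\Col(Y)$ is a lattice embedding of $\Co(V,\Omega)$ into $\Co(V)$;
see \cite[Section~8]{WS}. For lower bounded lattices, the set $\Omega$ of
Corollary~\ref{C:Relative} can be chosen plenary \cite[Theorem~10.2]{WS}. Our
proof controls only the intersections of the polytopes $\varphi(x)$, and it
does not give this additional property.

\begin{problem}
Which finite lattices embed into $\Co(\QQ^n,\Omega)$, for some $n$ and some
finite plenary set $\Omega$?
\end{problem}

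Counting symbols gives $n\leq2^{O(|L|^2)}$ in Theorems~\ref{T:Polytopes}
and~\ref{T:Polyhedra}, and a doubly exponential bound in
Theorem~\ref{T:Bounded}. We do not expect these bounds to be sharp.

\begin{problem}
Can the dimension in these three theorems be bounded by a polynomial in
$|L|$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Adar}
K.\,V. Adaricheva, \emph{Join-semidistributive lattices of relatively convex
sets}, Contributions to General Algebra \textbf{14}, Heyn, Klagenfurt, 2004,
1--14; arXiv:math/0403104.

\bibitem{AdBo}
K. Adaricheva and M. Bolat, \emph{Representation of convex geometries by
circles on a plane}, arXiv:1609.00092.

\bibitem{AGT}
K.\,V. Adaricheva, V.\,A. Gorbunov, and V.\,I. Tumanov,
\emph{Join-semidistributive lattices and convex geometries}, Adv. Math.
\textbf{173} (2003), 1--49.

\bibitem{Berg}
G.\,M. Bergman, \emph{On lattices of convex sets in $\RR^n$}, Algebra
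Universalis \textbf{53} (2005), 357--395.

\bibitem{BB}
G. Birkhoff and M.\,K. Bennett, \emph{The convexity lattice of a poset},
Order \textbf{2} (1985), 223--242.

\bibitem{BiPh}
E. Bishop and R.\,R. Phelps, \emph{The support functionals of a convex set},
Proc. Sympos. Pure Math. \textbf{7}, Amer. Math. Soc., 1963, 27--35.

\bibitem{GuHa}
Y. Gurevich and L. Harrington, \emph{Trees, automata, and games}, Proc. 14th
ACM Symposium on Theory of Computing, 1982, 60--65.

\bibitem{KNO}
K. Kashiwabara, M. Nakamura, and Y. Okamoto, \emph{The affine representation
theorem for abstract convex geometries}, Comput. Geom. \textbf{30} (2005),
129--144.

\bibitem{PuTu}
P. Pudl\'ak and J. T\r{u}ma, \emph{Every finite lattice can be embedded in a
finite partition lattice}, Algebra Universalis \textbf{10} (1980), 74--95.

\bibitem{Schr}
A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley,
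Chichester, 1986.

\bibitem{WS}
F. Wehrung and M.\,V. Semenova, \emph{Sublattices of lattices of convex
subsets of vector spaces}, Algebra and Logic \textbf{43} (2004), 145--161;
arXiv:math/0501324.

\end{thebibliography}

\end{document}
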